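\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,d^{\times}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Petrow's Cubic Moment Estimate for Quadratic Twists of Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Petrow's estimate for the Conrey--Iwaniec cubic moment, for all weights $\kappa\geq 2$, with the same shifts and the same powers of $\log q$. The moment is written as a sum over $2\times 2$ integer matrices and bounded as a bilinear form in two divisor functions. No stationary phase and no Dirichlet $L$-functions are used. Weight two follows from the three lines theorem.
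\end{abstract}

\maketitle

\section{Introduction}

Let $q>1$ be odd and square-free, let $\chi=\chi_q$ be the Jacobi symbol modulo $q$, and let $\kappa\geq2$ be an even integer with $i^\kappa=\chi(-1)$. For $\kappa\geq 12$, Conrey and Iwaniec \cite{CI} bounded the sum of $L(1/2,f\otimes\chi)^3$ over the eigenforms of weight $\kappa$ and level $q$ by $q^{1+\varepsilon}$. Petrow \cite{Pe} extended this to every $\kappa\geq2$, and replaced $q^\varepsilon$ by powers of $\log q$ and of the divisor function. The Weyl bound for quadratic twists of weight two forms is a consequence \cite[Corollary 1]{Pe}. In this paper we give a simpler proof of Petrow's main result, his Theorem 1.

Petrow applies Poisson summation to all three $L$-functions. He then needs the evaluation of a four-variable exponential sum from \cite{CI}, a three-dimensional stationary phase analysis, and a long Euler product computation. These give a Motohashi-type formula (his Theorem 2), whose dual side is a fourth moment of Dirichlet $L$-functions that must be bounded in turn. We bypass all of these steps, and we neither use nor reprove that formula. The cubic moment has since been generalized widely, by classical methods \cite{PY1,PY2} and by period integrals \cite{Ne,Wu,BFW}, with bounds that allow a loss of $q^\varepsilon$.

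To state the result we use the notation of \cite{Pe}. Let $\mathscr{F}_\kappa(q)$ be an orthonormal basis of $S_\kappa(\Gamma_0(q))$ consisting of eigenforms of the Hecke operators prime to $q$. The eigenvalues are normalized so that $|\lambda_f(n)|\leq\tau(n)$, the number of divisors of $n$. Let $\omega_f=(4\pi)^{1-\kappa}\Gamma(\kappa-1)|a_f(1)|^2$, where $a_f(1)$ is the first Fourier coefficient. The function
\[
\Lambda(1/2+s,f\otimes\chi)=\Big(\frac{q}{2\pi}\Big)^{s}\,\Gamma\Big(s+\frac\kappa2\Big)\sum_{n\geq1}\frac{\lambda_f(n)\chi(n)}{n^{1/2+s}}
\]
continues to an even entire function of $s$. Let $\nu(q)$ be the number of primes dividing $q$, and put
\[
\M(\alpha)=\sum_{f\in\mathscr{F}_\kappa(q)}\omega_f\prod_{j=1}^3\Lambda(1/2+\alpha_j,f\otimes\chi),\qquad
Z(t)=\Big|\zeta\Big(1+\frac1{\log q}+it\Big)\Big|.
\]

\begin{theorem}\label{main}
Fix $\kappa\geq2$ and $A>0$. Put $\ell=2$ if $\kappa\geq4$ and $\ell=3$ if $\kappa=2$. Suppose that $|\real\alpha_j|\leq A/\log q$ for $j=1,2,3$, and write $t_j=\imag\alpha_j$. Then, for an absolute constant $C$,
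\begin{equation}\label{uniform}
\M(\alpha)\ll C^{\nu(q)}(\log q)^{\ell}\,Z(t_1+t_2)Z(t_1-t_2).
\end{equation}
Moreover
\begin{equation}\label{cases}
\M(\alpha)\ll C^{\nu(q)}(\log q)^{\ell}\times
\begin{cases}
(\log q)^2&\text{in Case A},\\
(\log q)\,|\zeta(1+2i|\alpha_j|)|&\text{in Case B},\\
|\zeta(1+i|\alpha_j|+i|\alpha_{j'}|)\,\zeta(1+i|\alpha_j|-i|\alpha_{j'}|)|&\text{in Case C}.
\end{cases}
\end{equation}
In Case A, every $|\alpha_j|$ is at most $1/\log q$. In Case B, the three numbers $|\alpha_j|$ exceed $1/\log q$ and lie within $1/\log q$ of one another. In Case C, the indices $j,j'$ satisfy $\big||\alpha_j|-|\alpha_{j'}|\big|>1/\log q$.
\end{theorem}

The estimate \eqref{cases} is \cite[Theorem 1]{Pe}, which carries an additional power of $\log(\nu(q)+1)$.

Apart from textbook facts we quote one result, which \cite{Pe} also takes as an input. It is a consequence of Deligne's work on the Weil conjectures, due to Conrey and Iwaniec \cite[\S\S13--14]{CI}. There is an absolute constant $C_0\geq2$ such that, for every odd prime $p$ and every character $\psi$ modulo $p$,
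\begin{equation}\label{deligne}
|g(\chi_p,\psi)|\leq C_0\,p,\qquad\text{where}\quad g(\chi_p,\psi)=\sum_{u,v\bmod p}\chi_p\big(uv(u+1)(v+1)\big)\psi(uv-1).
\end{equation}
(For principal $\psi$ the sum equals $1+\chi_p(-1)$.) We obtain $C=C_0+3$. Xi \cite{Xi} derives \eqref{deligne} with $C_0=3$ in a few lines from Katz's bound for hypergeometric sums, so $C=6$ is admissible.

Our proof dualizes only two of the three $L$-functions. This gives a sum over integers $a,b,c,d$ with $ad+bc>0$, whose archimedean weight is elementary and does not oscillate. The terms with $abcd=0$ are beta integrals. The remaining terms make up a bilinear form in $m=ad$ and $l=bc$. Its coefficients are divisor functions, and its matrix modulo $p$ is essentially a convolution with eigenvalues $\pm g(\chi_p,\psi)$. The Cauchy--Schwarz inequality then gives \eqref{uniform}.

Several of these ideas are borrowed. The sum over matrices is a twist of the classical kernel of the Hecke operators, and we compare it with Kloosterman sums as Zagier does in \cite{Za}. Its double Mellin transform is a form of Kuznetsov's second moment formula, or of the relative trace formula; see \cite{BF,RR,We}. The closest earlier work is that of Frolenkov \cite{Fr}, who used Kuznetsov's formula to treat the cubic moment in the weight aspect. Sums over $2\times2$ matrices also underlie Wu's approach \cite{Wu} to Motohashi's formula. The use of \eqref{deligne} to bound a bilinear form goes back to \cite[\S11]{CI}. Bykovskii and Frolenkov \cite{BF} reach weight two, for the second moment, by making the weight a complex variable. What we add is the direct estimate of Sections \ref{sieve} and \ref{regular}, and the observation that interpolation makes an explicit continuation to weight two unnecessary.

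\section{Initial Steps}\label{initial}

We write $\eta=1/\log q$, $e(x)=e^{2\pi ix}$ and $d^\times y=dy/y$. Integrals against $d^\times$ are over $(0,\infty)$ unless limits are shown, and complex powers take their principal values. Implied constants may depend on $\kappa$ and $A$. The letter $k$ denotes a complex number whose real part $\sigma$ satisfies $7/4\leq\sigma\leq\kappa+1$. We write $X\lesssim Y$ for $X\ll e^{O(|k|)}Y$.

For $(mn,q)=1$ the Petersson formula \cite[Proposition 14.5]{IK} reads
\begin{equation}\label{petersson}
\sum_f\omega_f\lambda_f(m)\lambda_f(n)=\one_{m=n}+2\pi\chi(-1)\sum_{c\geq1}\frac{S(m,n;qc)}{qc}J_{\kappa-1}\Big(\frac{4\pi\sqrt{mn}}{qc}\Big).
\end{equation}
We have Weil's bound $|S(m,n;N)|\leq\tau(N)(m,n,N)^{1/2}N^{1/2}$, and Poisson's integral gives $J_{k-1}(x)\lesssim x^{\sigma-1}$ for $x>0$. In particular $\sum_f\omega_f\ll1$. By the convexity bound and Stirling's formula,
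\begin{equation}\label{trivial}
\M(\alpha)\ll q^{O(1)}\exp(-\max_j|\alpha_j|).
\end{equation}
The Euler product gives $\eta\ll Z(t)\ll\eta^{-1}$, so the right side of \eqref{uniform} is $\gg1$. In proving \eqref{uniform} we may therefore assume that $\eta\leq1/10$.

Set
\[
\phi_k(x)=(2\pi x/q)^{k/2}e^{-2\pi x/q},\qquad F_f(y)=\sum_{n\geq1}\frac{\lambda_f(n)\chi(n)}{\sqrt n}\phi_\kappa(ny).
\]
The functional equation and a trivial estimate give
\begin{equation}\label{decay}
F_f(1/y)=F_f(y)\ll qe^{-y/q}\qquad(y\geq1),
\end{equation}
and $\Lambda(1/2+s,f\otimes\chi)=\int F_f(y)y^s\dx y$ for all $s$. Hence
\begin{equation}\label{MT}
\M(\alpha)=2\int_1^\infty\!\!\iint T_\kappa(u,v,y)\,u^{\alpha_2-\alpha_1}v^{\alpha_1+\alpha_2}(y^{\alpha_3}+y^{-\alpha_3})\dx u\dx v\dx y,
\end{equation}
where $T_\kappa(u,v,y)=\sum_f\omega_fF_f(v/u)F_f(uv)F_f(y)$.

We now extend $T_\kappa$ to complex weights. Let
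\[
S_n(m_1,m_2;N)=\sum_{\substack{x_1,x_2\bmod N\\ x_1x_2\equiv n\bmod N}}e\Big(\frac{m_1x_1+m_2x_2}N\Big)=\sum_{r\mid(m_2,n,N)}r\,S\Big(m_1,\frac{m_2n}{r^2};\frac Nr\Big).
\]
For the second equality, sort the terms by $r=(x_1,N)$, which divides $n$. Then $x_2$ is determined modulo $N/r$, and the sum over its $r$ lifts vanishes unless $r\mid m_2$. Define
\begin{gather*}
P_k(m_1,m_2,n)=\sum_{r\mid(m_2,n)}\one_{m_1r^2=m_2n}+2\pi\chi(-1)\sum_{c\geq1}\frac{S_n(m_1,m_2;qc)}{qc}J_{k-1}\Big(\frac{4\pi\sqrt{m_1m_2n}}{qc}\Big),\\
T_k(u,v,y)=\sum_{m_1,m_2,n\geq1}\frac{\chi(m_1m_2n)}{\sqrt{m_1m_2n}}P_k(m_1,m_2,n)\,\phi_k(m_1v/u)\phi_k(m_2uv)\phi_k(ny).
\end{gather*}
By \eqref{petersson} and the Hecke relation for $\lambda_f(m_2)\lambda_f(n)$, we have $P_\kappa=\sum_f\omega_f\lambda_f(m_1)\lambda_f(m_2)\lambda_f(n)$ when $(m_1m_2n,q)=1$. So the two definitions of $T_\kappa$ agree.

Weil's bound gives $S_n(m_1,m_2;N)\ll(m_1n)^{1/2}N^{2/3}$. Thus all of these series converge absolutely for $\sigma\geq7/4$, the function $T_k$ is holomorphic in $k$, and
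\begin{equation}\label{poly}
T_k(u,v,y)\lesssim q^{O(1)}\qquad(q^{-3}\leq u,v,y\leq q^3).
\end{equation}

We also record three facts about the zeta function.

\begin{lemma}\label{zeta}
\begin{enumerate}
\item[(a)] If $0\leq\real z\leq1$ and $z\neq0$, then $|\zeta(1+z)|\gg1/|z|$.
\item[(b)] If $t,t'$ are real, $|t|\leq2q$, $t'\neq0$ and $|t'|=|t|+O(\eta)$, then $Z(t)\ll|\zeta(1+it')|$.
\item[(c)] For all real $t,\xi$ we have $Z(t+\eta\xi)\ll(1+|\xi|)^2Z(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the strip $0\leq\real z\leq1$ the function $z\zeta(1+z)$ has no zeros. Both $1/\zeta(1+z)$ and $(\zeta'/\zeta)(1+z)$ are $O(\log|z|)$ there for $|z|\geq2$, by \cite[Theorem 3.11]{Ti}. This gives (a). For (b) we may take $t,t'\geq0$. Integrating the logarithmic derivative of $z\zeta(1+z)$ from $it'$ to $\eta+it$ gives $|\eta+it|Z(t)\asymp|t'\zeta(1+it')|$, and $t'\ll|\eta+it|$.

For (c) we use $\log Z(t)=\sum_pp^{-1-\eta}\cos(t\log p)+O(1)$ and $\sum_{p>q}p^{-1-\eta}\ll1$. With $Q=q^{1/(1+|\xi|)}$, Mertens' estimates give
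\[
\log\frac{Z(t+\eta\xi)}{Z(t)}\leq\sum_{p\leq Q}\frac{\eta|\xi|\log p}p+\sum_{Q<p\leq q}\frac2p+O(1)\leq2\log(1+|\xi|)+O(1).\qedhere
\]
\end{proof}

\section{A Sum over Matrices}

Let $\beta$ be a function on $\Z/q\Z$, and put $\widehat\beta(m)=\sum_{h\bmod q}\beta(h)e(hm/q)$. Lipschitz's summation formula, applied to each residue class, gives
\begin{equation}\label{lip}
\Gamma(w)\sum_{h\in\Z}\frac{\beta(h)}{(z-ih)^w}=\Big(\frac{2\pi}q\Big)^w\sum_{m\geq1}\widehat\beta(m)m^{w-1}e^{-2\pi mz/q}\qquad(\real z>0,\ \real w>1).
\end{equation}
Recall that $\widehat\chi(m)=\widehat\chi(1)\chi(m)$ and $\widehat\chi(1)^2=\chi(-1)q$.

\begin{lemma}\label{bessel}
For $\sigma>2$, $t>0$ and $\real z_1,\real z_2>0$ we have
\begin{multline*}
2\pi\chi(-1)\Big(\frac{2\pi}q\Big)^k\sum_{m_1,m_2\geq1}\chi(m_1m_2)(m_1m_2)^{\frac{k-1}2}J_{k-1}\Big(\frac{4\pi\sqrt{tm_1m_2}}q\Big)e^{-2\pi(m_1z_1+m_2z_2)/q}\\
=\Gamma(k)\,t^{\frac{k-1}2}\sum_{h_1,h_2\in\Z}\frac{\chi(h_1h_2)}{\big((z_1-ih_1)(z_2-ih_2)+t\big)^k}.
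\end{multline*}
\end{lemma}

\begin{proof}
The product $(z_1-ih_1)(z_2-ih_2)$ never lies in $(-\infty,0]$, and both sides are holomorphic in $z_1,z_2$. So we may take $\real z_1$ and $\real z_2$ large, and then the following series converge absolutely. Expand the right side in powers of $t$ by the binomial theorem, and apply \eqref{lip} to $h_1$ and to $h_2$. The result is
\[
\chi(-1)q\,t^{\frac{k-1}2}\sum_{m_1,m_2\geq1}\chi(m_1m_2)e^{-2\pi(m_1z_1+m_2z_2)/q}\sum_{j\geq0}\frac{(-t)^j(2\pi/q)^{2k+2j}(m_1m_2)^{k+j-1}}{j!\,\Gamma(k+j)}.
\]
By the power series of $J_{k-1}$, this is the left side.
\end{proof}

For integers $a,b,c,d$ and $u,v>0$ define
\begin{gather*}
X=au+d/u,\qquad Y=cv+b/v,\\
G_q(a,b,c,d)=\chi(ad+bc)\sum_{h\bmod q}\chi\big(h(a+ch)(b-dh)\big).
\end{gather*}
Let $E_0(x)=\sum_{j\geq1,\,(j,q)=1}j^{-1}(2\pi jx/q)^ke^{-2\pi jx/q}$.

\begin{proposition}\label{matrix}
For $\sigma>2$ we have
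\[
T_k(u,v,y)=\sum_{\substack{n\geq1\\(n,q)=1}}\phi_k(ny)\,n^{\frac k2-1}\Bigg(\sum_{\substack{ad=n\\a,d\geq1}}\frac{E_0(vX)}{X^k}+\frac{\Gamma(k)}q\sum_{\substack{ad+bc=n\\c\geq1}}\frac{G_q(a,b,c,d)}{(Y-iX)^k}\Bigg).
\]
\end{proposition}

\begin{proof}
We have $|Y-iX|^2=(au)^2+(d/u)^2+(cv)^2+(b/v)^2+2n$. The equation $ad+bc=n$ has $O_\varepsilon(R^2(nR)^\varepsilon)$ solutions of size at most $R$. So the series converges absolutely.

In the diagonal part of $P_k$ write $r=a$, $n=ad$, $m_2=aj$ and $m_1=dj$. This gives the first inner sum.

In the rest of $P_k$, fix $n$ prime to $q$, fix $c$, and open $S_n$. Apply Lemma \ref{bessel} with
\[
t=n/c^2,\qquad z_1=v/u-ix_1/c,\qquad z_2=uv-ix_2/c.
\]
Put $a=x_1+ch_1$, $d=x_2+ch_2$ and $b=(n-ad)/c\in\Z$. Then
\[
(z_1-ih_1)(z_2-ih_2)+t=\frac vc\,(Y-iX),
\]
so the pair $(n,c)$ contributes
\[
\phi_k(ny)\,n^{\frac k2-1}\,\frac{\Gamma(k)}q\,\chi(n)\sum_{x_1x_2\equiv n\bmod qc}\ \sum_{h_1,h_2\in\Z}\frac{\chi(h_1h_2)}{(Y-iX)^k}.
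\]
The map $(x_1,h_1)\mapsto(a,h_1\bmod q)$ is a bijection from $\{1,\dots,qc\}\times\Z$ to $\Z\times\Z/q\Z$, and likewise for $(x_2,h_2)$. With $h=-h_1$ and $h'=-h_2$, the condition $x_1x_2\equiv n\pmod{qc}$ says that $b$ is an integer and
\[
h'(a+ch)\equiv b-dh\pmod q.
\]
Since $d(a+ch)+c(b-dh)=n$ is prime to $q$, this is soluble in $h'$ only if $(a+ch,q)=1$. The solution is then unique, and $\chi(hh')=\chi(h(a+ch)(b-dh))$. Summing over $h$ gives $G_q$.
\end{proof}

We write $T_k=T_k^{\rm deg}+T_k^{\rm reg}$. The regular part $T_k^{\rm reg}$ consists of the terms of the second inner sum with $abcd\neq0$, and the degenerate part is everything else. For any of these three functions we put
\[
\widetilde T(s_1,s_2;y)=\iint T(u,v,y)\,u^{s_1}v^{s_2}\dx u\dx v.
\]
We shall estimate these transforms in the range
\begin{equation}\label{range}
2+2\eta\leq\sigma\leq\kappa+1,\qquad\real s_1=\real s_2=\eta/2.
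\end{equation}

\section{A Character Sum}

By the Chinese remainder theorem $G_q=\prod_{p\mid q}G_p$. Define a $p\times p$ matrix by
\[
K_p(m,l)=\chi_p(m+l)\sum_{x\bmod p}\chi_p\big(x(1+x)(l-mx)\big)\qquad(m,l\bmod p).
\]
For $p\nmid ml$ we have $K_p(0,l)=-1$ and $K_p(m,0)=-\chi_p(-1)$. Also $K_p(0,0)=0$. We write $\|\cdot\|$ for the $\ell^2$ norm of a sequence and for the corresponding operator norm of a matrix.

\begin{lemma}\label{char}
We have $\|K_p\|\leq(C_0+1)p$, and
\begin{equation}\label{GK}
G_p(a,b,c,d)=K_p(ad,bc)+p\,\one_{p\mid(a,d),\ p\nmid bc}+\chi_p(-1)\,p\,\one_{p\mid(b,c),\ p\nmid ad}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{GK} vanish if $p\mid ad+bc$, so suppose that $p\nmid ad+bc$. If $p\nmid ac$, substitute $h=a\overline cx$. If $p\mid a$, then $p\nmid bc$ and
\[
G_p=\chi_p(b)\sum_{h\neq0}\chi_p(b-dh)=p\one_{p\mid d}-1.
\]
If $p\mid c$, then $p\nmid ad$ and
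\[
G_p=\chi_p(d)\sum_{h\neq0}\chi_p(b\overline h-d)=\chi_p(-1)(p\one_{p\mid b}-1).
\]
This proves \eqref{GK}.

On nonzero residues $K_p(m,l)=K_p(m\overline l,1)$. This block is therefore diagonal in the orthogonal basis of characters $\psi$, with eigenvalues $\sum_tK_p(t,1)\psi(t)$. In \eqref{deligne}, replace $v$ by the variable $t=uv-1$, and then put $u=-1-\overline x$. We find
\[
g(\chi_p,\psi)=\sum_t\psi(t)\chi_p(1+t)\sum_u\chi_p\big(u(u+1)(u+1+t)\big)=\chi_p(-1)\sum_tK_p(t,1)\psi(t).
\]
So the block has norm at most $C_0p$. The remaining row and column have Hilbert--Schmidt norm at most $\sqrt{2p}\leq p$.
\end{proof}

Let $R_q(j)=\prod_{p\mid q}(p\one_{p\mid j}-1)$ be the Ramanujan sum. When $(ad+bc,q)=1$, formula \eqref{GK} gives
\begin{equation}\label{Gdeg}
G_q(a,b,c,d)=\begin{cases}R_q(d)&\text{if }a=0,\\ R_q(a)&\text{if }d=0,\\ \chi(-1)R_q(c)&\text{if }b=0.\end{cases}
\end{equation}

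\section{The Degenerate Terms}

\begin{proposition}\label{deg}
In the range \eqref{range} the integral $\widetilde T_k^{\rm deg}$ converges absolutely, and
\[
\int_1^\infty|\widetilde T_k^{\rm deg}(s_1,s_2;y)|\dx y\lesssim2^{\nu(q)}\eta^{-2}Z(\imag s_1)Z(\imag s_2).
\]
\end{proposition}

\begin{proof}
Put $E_\pm(x)=q^{-1}\Gamma(k)\sum_{j\geq1}R_q(j)(1\pm ijx)^{-k}$. We evaluate the degenerate terms in the large parentheses of Proposition \ref{matrix} by \eqref{Gdeg}. The first inner sum and the terms with $b=0$ give
\begin{equation}\label{deg1}
\sum_{\substack{ad=n\\a,d\geq1}}X^{-k}\Big(E_0(vX)+\chi(-1)\sum_\pm e^{\pm i\pi k/2}E_\pm(v/X)\Big).
\end{equation}
To the terms with $a=0$ and $d\in\Z$ we apply \eqref{lip}, using $\widehat R_q(m)=q\one_{(m,q)=1}$. Together with the terms with $d=0$ and $a\neq0$, they give
\[
\sum_{\substack{bc=n\\b,c\geq1}}Y^{-k}\Big(E_0(uY)+\sum_\pm E_\pm(u/Y)\Big).
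\]
Up to coefficients of size $\lesssim1$, this is \eqref{deg1} with $u$ and $v$ exchanged. So it suffices to treat each of the three terms of \eqref{deg1}.

For $0<\real s<\sigma$ we have the absolutely convergent Mellin transforms
\begin{align*}
\int E_0(x)x^s\dx x&=\Gamma(k+s)\cdot\Big(\frac q{2\pi}\Big)^s\zeta(1+s)\prod_{p\mid q}(1-p^{-1-s}),\\
\int E_\pm(x)x^s\dx x&=\Gamma(k-s)\cdot e^{\mp i\pi s/2}\Gamma(s)\zeta(s)\prod_{p\mid q}\frac{p^{1-s}-1}p.
\end{align*}
Both follow by termwise integration, the second at first for $\real s>1$. It extends to $\real s>0$ because $R_q$ has mean zero, so that $E_\pm$ is bounded by partial summation. On the line $\real s=\eta/2$, the factors following $\Gamma(k\pm s)$ are $\ll2^{\nu(q)}(|s|^{-1}+|s|)$.

Integrating a term of \eqref{deg1} against $v^{s_2}\dx v$ thus gives such a factor times $\Gamma(w)X^{-w}$, where $w=k\pm s_2$. The integral over $u$ is a beta integral:
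\begin{align*}
n^{k/2}\,\Gamma(w)\int X^{-w}u^{s_1}\dx u&=\frac12\,n^{(k-w)/2}\Big(\frac da\Big)^{s_1/2}\Gamma\Big(\frac{w+s_1}2\Big)\Gamma\Big(\frac{w-s_1}2\Big)\\
&\lesssim n^{\eta/2}\exp\big(-\max(|s_1|,|s_2|)\big),
\end{align*}
by Stirling's formula. Finally $\int_1^\infty|\phi_k(ny)|\dx y\ll\min(1,q/n)\leq(q/n)^\eta\ll n^{-\eta}$. The integral in the proposition is therefore
\[
\lesssim\frac{2^{\nu(q)}}{|s_1s_2|}\sum_{n\geq1}\frac{\tau(n)}{n^{1+\eta/2}}\ll\frac{2^{\nu(q)}\eta^{-2}}{|s_1s_2|},
\]
and $1/|s_j|\ll Z(\imag s_j)$ by Lemma \ref{zeta}(a).
\end{proof}

\section{A Large Sieve Inequality for Periodic Matrices}\label{sieve}

\begin{lemma}\label{LS}
Let $K$ be a $q\times q$ matrix, regarded as a function on $(\Z/q\Z)^2$. Let $\sigma\geq2$ and $\delta\geq1/q$. For sequences $\beta,\gamma$ supported on the integers in $[-2H,2H]$ we have
\[
\sum_{m+l>0}\beta_m\gamma_lK(m,l)(m+l)^{k-1}e^{-\delta(m+l)}\lesssim(\delta+1/H)^{1-\sigma}\,\|K\|\,\|\beta\|\,\|\gamma\|.
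\]
\end{lemma}

\begin{proof}
By absorbing the bounded factors $e^{m/H}$ and $e^{l/H}$ into $\beta_m$ and $\gamma_l$, we may replace $\delta$ on the left by $\delta_1=\delta+1/H$. By Fourier inversion,
\[
\one_{n>0}\,n^{k-1}e^{-\delta_1n}=\Gamma(k)\int_\R\frac{e(n\theta)}{(\delta_1+2\pi i\theta)^k}\,d\theta.
\]
Grouping $m$ and $l$ into residue classes, we see that the sum is
\[
\lesssim\|K\|\int_\R\frac{N_\beta(\theta)N_\gamma(\theta)}{(\delta_1+|\theta|)^\sigma}\,d\theta,\qquad\text{where}\quad N_\beta(\theta)^2=\sum_{r\bmod q}\Big|\sum_{m\equiv r\bmod q}\beta_me(m\theta)\Big|^2.
\]
By orthogonality, the integral of $N_\beta^2$ over any interval of length $1/q$ is $\|\beta\|^2/q$. Cut $\R$ into such intervals and apply Cauchy--Schwarz on each. The lemma follows, because $\delta_1\geq1/q$ implies $q^{-1}\sum_{j\geq0}(\delta_1+j/q)^{-\sigma}\ll\delta_1^{1-\sigma}$.
\end{proof}

\section{The Regular Terms: A Bilinear Form}\label{regular}

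\begin{proposition}\label{reg}
Let $C=C_0+3$. In the range \eqref{range} the integral $\widetilde T_k^{\rm reg}$ converges absolutely, and
\[
\int_1^\infty|\widetilde T_k^{\rm reg}(s_1,s_2;y)|\dx y\lesssim\frac{C^{\nu(q)}}{\sigma-2}\,\eta^{-2}Z(\imag s_1)Z(\imag s_2).
\]
\end{proposition}

\begin{proof}
Put $m=ad$, $l=bc$ and $\delta=2\pi y/q$. We may drop the condition $(n,q)=1$, since $G_q$ enforces it. We integrate term by term, which is justified below, and substitute $u\mapsto u|d/a|^{1/2}$ and $v\mapsto v|b/c|^{1/2}$. According to the sign of $a$, this turns $Y-iX$ into
\[
D=\sqrt{|l|}\Big(v+\frac{\sgn l}v\Big)\mp i\sqrt{|m|}\Big(u+\frac{\sgn m}u\Big).
\]
Next multiply out \eqref{GK} over $p\mid q$. Let $q_0,q_1,q_2$ be the products of the primes at which we take the first, second and third term. Then $\widetilde T_k^{\rm reg}$ is the sum, over both signs and all factorizations $q=q_0q_1q_2$, of
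\begin{equation}\label{bilinear}
\chi_{q_2}(-1)\frac{\Gamma(k)\delta^{k/2}}q\sum_{\substack{ml\neq0\\m+l>0}}\beta_m\gamma_lK(m,l)(m+l)^{k-1}e^{-\delta(m+l)}\iint\frac{u^{s_1}v^{s_2}}{D^k}\dx u\dx v.
\end{equation}
Here $K(m,l)=\prod_{p\mid q_0}K_p(m,l)$ and
\[
\beta_m=q_1\,\tau_{s_1}(|m|/q_1^2)\,\one_{(m,q_2)=1},\qquad\gamma_l=q_2\,\tau_{s_2}(|l|/q_2^2)\,\one_{(l,q_1)=1},
\]
where $\tau_s(j)=\sum_{j_1j_2=j}(j_1/j_2)^{s/2}$ for positive integers $j$, and $\tau_s=0$ elsewhere.

As a $q\times q$ matrix, $K$ is the tensor product of the $K_p$ for $p\mid q_0$ and the all-ones matrix of size $q/q_0$. Lemma \ref{char} gives
\begin{equation}\label{Knorm}
\|K\|\leq(C_0+1)^{\nu(q_0)}q.
\end{equation}
By Ramanujan's identity \cite[(1.3.3)]{Ti},
\begin{equation}\label{raman}
\sum_{m\neq0}\frac{|\beta_m|^2}{|m|^{1+\eta}}\leq2\sum_{j\geq1}\frac{|\tau_{s_1}(j)|^2}{j^{1+\eta}}=\frac{2\zeta(1+\frac\eta2)\zeta(1+\frac{3\eta}2)}{\zeta(2+2\eta)}Z(\imag s_1)^2\ll\eta^{-2}Z(\imag s_1)^2,
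\end{equation}
and the same holds for $\gamma$ with $s_2$ in place of $s_1$.

Divide the sum \eqref{bilinear} into boxes on which $m$ and $l$ have fixed signs, $M\leq|m|<2M$ and $L\leq|l|<2L$. Here $M,L\in\{1,2,4,\dots\}$. Consider a box containing a point with $m+l>0$. Let $\beta^M,\gamma^L$ be the corresponding restrictions of $\beta,\gamma$, and put
\[
H=\max(M,L),\qquad\rho=\min(M,L)/H,\qquad\Delta=\sqrt M(u+1/u)+\sqrt L(v+1/v).
\]
Either $m>0$ or $l>0$ throughout the box, so $D$ avoids $(-\infty,0]$ there. The identity
\[
|D|^2=|m|(u^2+u^{-2})+|l|(v^2+v^{-2})+2(m+l)
\]
shows that $|D|\gg\Delta$ at a point with $m+l>0$. The real and imaginary parts of $D$ vary by a factor of at most $\sqrt2$ on the box. Hence $|D|\gg\Delta$ for all real $(m,l)$ in it. Since $m\partial_mD=\frac i2\imag D$, $l\partial_lD=\frac12\real D$ and $\partial_m\partial_lD=0$, we obtain
\begin{equation}\label{deriv}
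(m\partial_m)^{j}(l\partial_l)^{j'}D^{-k}\lesssim\Delta^{-\sigma}\qquad(j,j'\in\{0,1\}).
\end{equation}
If $M\geq L$ we use $\Delta^\sigma\geq(\sqrt M(u+1/u))^{\sigma-1/2}(\sqrt L(v+1/v))^{1/2}$, and otherwise the symmetric inequality. This gives
\begin{equation}\label{Delta}
\iint\Delta^{-\sigma}(uv)^{\eta/2}\dx u\dx v\ll H^{-\sigma/2}\rho^{-1/4}.
\end{equation}

We can now justify the termwise integration. For given $n$, the box contains $O(\rho H)$ points with $m+l=n$. By the divisor bound and \eqref{Delta}, their contribution to \eqref{bilinear}, with absolute values inside, is $O_{q,k,y,\varepsilon}(n^{\sigma-1}e^{-\delta n}H^{1+\eta/2+\varepsilon-\sigma/2})$. This is summable over $n$ and over all boxes, because $\sigma/2\geq1+\eta$.

For fixed $u,v$, remove $D^{-k}$ from the sum over the box by partial summation in $m$ and $l$. By \eqref{deriv} this costs a factor $\lesssim\Delta^{-\sigma}$. It also restricts $\beta^M$ and $\gamma^L$ to subintervals, which does not increase their norms. Now apply Lemma \ref{LS}, then \eqref{Knorm} and \eqref{Delta}. The box contributes to \eqref{bilinear} an amount
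\[
\lesssim(C_0+1)^{\nu(q_0)}\,\frac{(\delta H)^{\sigma/2}}{(1+\delta H)^{\sigma-1}}\,\frac{\|\beta^M\|\,\|\gamma^L\|}{H\rho^{1/4}}.
\]
Since $\sigma/2-1\geq\eta$, the integral over $y$ is
\[
\int_1^\infty\frac{(\delta H)^{\sigma/2}}{(1+\delta H)^{\sigma-1}}\dx y=\int_{2\pi H/q}^\infty\frac{x^{\sigma/2}}{(1+x)^{\sigma-1}}\dx x\ll\frac{\min(1,q/H)^{\sigma/2-1}}{\sigma-2}\ll\frac{H^{-\eta}}{\sigma-2}.
\]
Also $H^{-1-\eta}\leq\rho^{1/2}(ML)^{-(1+\eta)/2}$. For each choice of the signs of $m$ and $l$, the total over all boxes is therefore
\[
\lesssim\frac{(C_0+1)^{\nu(q_0)}}{\sigma-2}\sum_{M,L}\rho^{1/4}\frac{\|\beta^M\|}{M^{(1+\eta)/2}}\frac{\|\gamma^L\|}{L^{(1+\eta)/2}}.
\]
The sum of $\rho^{1/4}$ over either one of $M,L$ is bounded. By Cauchy--Schwarz and \eqref{raman}, the double sum is $\ll\eta^{-2}Z(\imag s_1)Z(\imag s_2)$. It remains to note that $\sum_{q_0q_1q_2=q}(C_0+1)^{\nu(q_0)}=C^{\nu(q)}$.
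\end{proof}

\section{Proof of the Main Theorem}

Fix a smooth function $W:\R\to[0,1]$ that is supported in $[-3,3]$ and equals $1$ on $[-2,2]$. Put $W_z(u)=W(\eta\log u)u^z$ and
\[
I(k)=2\int_1^{q^2}\!\!\iint T_k(u,v,y)\,W_{\alpha_2-\alpha_1}(u)W_{\alpha_1+\alpha_2}(v)(y^{\alpha_3}+y^{-\alpha_3})\dx u\dx v\dx y.
\]
For $k=\kappa$ this is a truncation of \eqref{MT}. It changes the integrand only where one of $v/u$, $uv$, $y$ lies outside $[q^{-2},q^2]$. So \eqref{decay} gives
\begin{equation}\label{MI}
\M(\alpha)=I(\kappa)+O(1).
\end{equation}

Suppose that $|\real z|\leq2A\eta$. Each derivative of $x\mapsto W(x)\exp((\eta^{-1}\real z-\frac12)x)$ is bounded in terms of $A$. Fourier inversion for this function, at $x=\eta\log u$, gives
\[
W_z(u)=\int_\R V_z(\xi)\,u^{\eta/2+i(\imag z+\eta\xi)}\,d\xi,\qquad V_z(\xi)\ll(1+|\xi|)^{-4}.
\]
Insert this twice into $I(k)$, and note that $y^{\pm\alpha_3}\ll1$ for $1\leq y\leq q^2$. Propositions \ref{deg} and \ref{reg}, followed by Lemma \ref{zeta}(c), give
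\begin{equation}\label{Ibound}
I(k)\lesssim\frac{C^{\nu(q)}}{\sigma-2}(\log q)^2Z(t_1+t_2)Z(t_1-t_2)\qquad(2+2\eta\leq\sigma\leq\kappa+1).
\end{equation}
If $\kappa\geq4$, we take $k=\kappa$ and obtain \eqref{uniform} from \eqref{MI}. For $\kappa=2$ we prove \eqref{uniform} in the next section.

We now deduce \eqref{cases} from \eqref{uniform}, for any $\kappa$ and $q$. Case A follows from $Z\ll\log q$. In Cases B and C let $R=\max_j|\alpha_j|$. If $R>q$, then $\M(\alpha)\ll R^{-2}$ by \eqref{trivial}, and this suffices by Lemma \ref{zeta}(a).

Suppose then that $R\leq q$. Since $|t_j|=|\alpha_j|+O(\eta)$, the two numbers $|t_1\pm t_2|$ are, in some order,
\[
|\alpha_1|+|\alpha_2|+O(\eta)\qquad\text{and}\qquad\big||\alpha_1|-|\alpha_2|\big|+O(\eta).
\]
In Case C we may assume that $(j,j')=(1,2)$, because $\M$ is symmetric, and we apply Lemma \ref{zeta}(b) to both numbers. In Case B the first number is $2|\alpha_j|+O(\eta)$. We apply Lemma \ref{zeta}(b) to it, and use $Z\ll\log q$ for the second.

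\section{Weight Two}

Let $\kappa=2$. The sum over matrices no longer converges absolutely at $k=\kappa$, but \eqref{Ibound} holds within $2/\log q$ of this point, and that is close enough.

By \eqref{poly}, the function $e^{(k-2)^2}I(k)$ is holomorphic and $\ll q^{O(1)}$ on the strip $7/4\leq\sigma\leq2+2\eta$. Here the Gaussian absorbs the factor $e^{O(|k|)}$. On the line $\sigma=2+2\eta$, the estimate \eqref{Ibound} shows that the same function is $\ll B$, where
\[
B=C^{\nu(q)}(\log q)^3Z(t_1+t_2)Z(t_1-t_2)\gg1.
\]
We have $2=\frac74\vartheta+(2+2\eta)(1-\vartheta)$ for some $0<\vartheta\leq8\eta$. By Hadamard's three lines theorem,
\[
I(2)\ll q^{O(\vartheta)}B^{1-\vartheta}\ll B.
\]
With \eqref{MI} this proves \eqref{uniform} for $\kappa=2$, and completes the proof of Theorem \ref{main}.\qed

\end{document}
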